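\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\HF}{\widehat{\mathrm{HF}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\baselineskip 14pt

\title{L-space surgery, twisting and convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Twisting a small Seifert fibered surgery $(K,m)$ along a seiferter $c$ produces a family of surgeries $(K_n,m_n)$.
Motegi proved that these are L-space surgeries for an infinite interval of integers $n$ exactly when $(m,0)$--surgery on $K\cup c$ yields an L-space.
We give a short proof by counting dimensions in a surgery exact triangle.
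It uses neither the classification of Seifert fibered L-spaces nor the theorem of Rasmussen and Rasmussen on intervals of L-space fillings.
\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

For a closed, oriented $3$--manifold $Y$, let $\HF(Y)$ be its Heegaard Floer homology over $\F=\Z/2\Z$, summed over all $\mathrm{spin}^c$ structures.
A rational homology $3$--sphere $Y$ satisfies $\dim\HF(Y)\ge |H_1(Y)|$, and it is an \textit{L-space} when equality holds \cite{OS3}.
The first examples are $S^3$ and the lens spaces other than $S^2\times S^1$.
If the result $K(m)$ of $m$--surgery on a knot $K\subset S^3$ is an L-space, where $m\in\Z$, we call $(K,m)$ an \textit{L-space surgery}.

Let $c$ be an unknotted circle disjoint from $K$, and let $w$ be their linking number.
The $n$--twist along $c$, that is, $(-1/n)$--surgery on $c$, carries $(K,m)$ to a pair $(K_n,m_n)$ with $m_n=m+nw^2$.

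\begin{question}
\label{motivation}
When is $(K_n,m_n)$ an L-space surgery for infinitely many $n$?
\end{question}

Motegi \cite{Mo} answered this question for the following circles.

\begin{definition}[\textbf{seiferter} \cite{DMM,Mo}]
An unknotted circle $c\subset S^3-K$ which bounds no disk in $S^3-K$ is a \textit{seiferter} for $(K,m)$ if it is a fiber of some Seifert fibration of $K(m)$.
It is a \textit{seiferter for a small Seifert fibered surgery} if this fibration has base $S^2$, has no fiber of index zero, and has at most two exceptional fibers other than $c$.
\end{definition}

In the latter case $K(m)-\mathrm{int}N(c)$ is a Seifert fiber space over the disk with at most two exceptional fibers.
We write $M$ for the result of $(m,0)$--surgery on $K\cup c$.

\begin{theorem}[{Motegi \cite[Theorem~1.4]{Mo}}]
\label{main}
If $c$ is a seiferter for a small Seifert fibered surgery $(K,m)$, then the following are equivalent.
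\begin{enumerate}
\item $M$ is an L-space.
\item $(K_n,m_n)$ is an L-space surgery for every $n$ in an infinite interval of integers.
\item $(K_n,m_n)$ is an L-space surgery for infinitely many integers $n$.
\end{enumerate}
\end{theorem}

The proof in \cite{Mo} starts from the numerical classification of Seifert fibered L-spaces, which rests on foliations and contact geometry \cite{EHN,JN,Na,OSgenus,LS}.
It then follows the Seifert invariants of $K_n(m_n)$ through a long list of cases.

Later work offers a second route.
Rasmussen and Rasmussen \cite[Proposition~1.3 and Theorem~1.6]{RR} show that the L-space filling slopes on a torus boundary, if there are at least two, form a closed interval or the complement of the homological longitude.
Theorem~\ref{main} for $w\ne0$ follows quickly from this; compare \cite[Section~2]{BT}.
The work then lies in the interval theorem, which is proved using knot Floer homology, the mapping cone formula and Turaev torsion.
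The case $w=0$ is covered by Baker and Motegi \cite[Theorem~1.5]{BM}, who use the fiberedness and tightness of L-space knots and Ni's study of surgeries in product manifolds.

Our proof uses none of these results.
By an exact triangle of Ozsv\'ath and Szab\'o, the excess $\dim\HF-|H_1|$ satisfies a convexity inequality as a function of the filling slope.
A non-negative convex sequence which vanishes at both ends vanishes identically, and this gives $(1)\Rightarrow(2)$.
The same triangle, applied to two distant members of the twist family, gives $(3)\Rightarrow(1)$.
Only to rule out $w=0$ do we need two further facts: the non-vanishing of the twisted Floer homology of surface bundles, and Gabai's theorem on surgeries in solid tori, which \cite{Mo} also uses.

The method applies as well when $c$ is the degenerate (index zero) fiber in a connected sum of two lens spaces.
This is the one case of \cite[Theorems~1.6 and 1.7]{Mo} whose proof there depends on the classification.

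\begin{theorem}
\label{degenerate}
Suppose that $m>0$, that $K(m)-\mathrm{int}N(c)$ is a Seifert fiber space over the disk with two exceptional fibers, and that a meridian of $c$ is a regular fiber.
Then $(K_n,m_n)$ is an L-space surgery for all $n\ge-1$.
If $w^2>m$, it is an L-space surgery for all $n$.
\end{theorem}

In \cite{Mo} the last conclusion is obtained under the assumption $w^2\ge 2m$.

In Section~\ref{triangle section} we state the results we quote and derive the convexity inequality.
Theorems~\ref{main} and \ref{degenerate} are proved in Sections~\ref{twisting I} and \ref{twisting II}, respectively.

\bigskip

\section{Exact triangles and L-space fillings}
\label{triangle section}

Let $X$ be a compact, connected, oriented $3$--manifold bounded by a torus.
For a primitive class $\alpha\in H_1(\partial X)$, let $X(\alpha)=X(-\alpha)$ be the Dehn filling along $\alpha$, and put
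\[
h(\alpha)=\dim\HF(X(\alpha)).
\]
All dimensions are taken over $\F$.

We recall twisted coefficients from \cite[Section~8]{OS2}.
Let $R=\F[t,t^{-1}]$, and let $x\in H^1(X(\alpha);\Z)$ act on $R$ as multiplication by $t^{x(\kappa)}$, where $\kappa$ is the core of the filling.
This gives a Floer complex $C$ which is finitely generated and free over $R$.
For an $R$--module $A$ we set $\HF(X(\alpha);A)=H_*(C\otimes_R A)$.
We mainly use $R_k=R/(t^k-1)$ with $k\ge1$.
If $X(\alpha)$ is a rational homology sphere, then $H^1(X(\alpha);\Z)=0$ and the twisting is trivial, so
\begin{equation}
\label{untwisted}
\dim\HF(X(\alpha);R_k)=k\,h(\alpha).
\end{equation}

\begin{theorem}[{\cite[Theorem~6.2]{OS4}}]
\label{triangle}
Let $\alpha,\beta$ be a basis of $H_1(\partial X)$ and let $k\ge1$.
Then $\HF(X(\alpha))$, $\HF(X(\alpha+k\beta))$ and $\HF(X(\beta);R_k)$, in some order, form an exact triangle.
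In particular,
\[
\dim\HF(X(\beta);R_k)\le h(\alpha)+h(\alpha+k\beta).
\]
\end{theorem}

See also \cite{HM} for the construction.
The triangle is often written for $\mathrm{HF}^+$; the hat version is recorded explicitly as the case $q=1$ of \cite[Theorem~1.1 and Remark~1.4]{Nahm}.

The next two results are needed only when $w=0$.
Let $\Lambda$ be the Novikov field over $\F$ in the variable $t$; it contains $R$.

\begin{theorem}[{\cite[Lemma~2.1]{HM}; see also \cite{OSsymp,AP}}]
\label{fibered}
Suppose that $X$ fibers over the circle, and that the fiber is a connected surface of positive genus with a single boundary curve $\lambda$.
Then $\mathrm{HF}^+(X(\lambda);\Lambda)\ne0$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.1]{Ga}}]
\label{Gabai}
Let $K$ be a knot in a solid torus $V$ which lies in no $3$--ball in $V$.
If a nontrivial surgery on $K$ turns $V$ into a solid torus, then $K$ is a $0$-- or $1$--bridge braid.
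In particular, its winding number is not zero.
\end{theorem}

From now on $X=K(m)-\mathrm{int}N(c)$.
In this section $c$ may be any unknotted circle disjoint from $K$.
Let $\mu$ be the meridian of $c$ and $\lambda$ the \textit{negative} of its preferred longitude, and put $\mu_n=\mu+n\lambda$.
Then
\[
X(\mu_n)=K_n(m_n),\qquad X(\lambda)=M.
\]
If $\mu_K$ is the meridian of $K$, we have
\begin{equation}
\label{homology}
H_1(X)=\langle\, \mu_K,\ \mu \mid m\mu_K+w\mu=0\,\rangle,\qquad \lambda=-w\mu_K \ \text{ in } H_1(X).
\end{equation}
Hence $H_1(X(a\mu+b\lambda))$ is presented by a $2\times2$ matrix with determinant
\[
\delta(a\mu+b\lambda)=am+bw^2.
\]
Note that $\delta$ is linear, $\delta(\mu_n)=m_n$ and $\delta(\lambda)=w^2$.

Call a primitive class $\alpha$ \textit{positive} if $\delta(\alpha)>0$.
In that case $|H_1(X(\alpha))|=\delta(\alpha)$, so the \textit{excess}
\[
e(\alpha)=h(\alpha)-\delta(\alpha)
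\]
is non-negative, and is zero if and only if $X(\alpha)$ is an L-space.

\begin{lemma}[\textbf{convexity}]
\label{convexity}
Let $\alpha,\beta,\gamma$ be positive classes such that $\alpha,\beta$ is a basis and $\alpha+\gamma=k\beta$ for an integer $k\ge1$.
Then $k\,e(\beta)\le e(\alpha)+e(\gamma)$.
\end{lemma}

\noindent
\textit{Proof of Lemma~\ref{convexity}.}
Theorem~\ref{triangle} for the basis $-\alpha,\beta$, together with \eqref{untwisted}, gives $k\,h(\beta)\le h(\alpha)+h(\gamma)$.
Subtract $k\,\delta(\beta)=\delta(\alpha)+\delta(\gamma)$.
\hspace*{\fill} $\square$(Lemma~\ref{convexity})

\medskip

The case $k=1$ is the familiar way of producing L-spaces from \cite[Proposition~2.1]{OS3}.
For a twist family it reads as follows.

\begin{lemma}
\label{ray}
Suppose that $M$ and $K_N(m_N)$ are L-spaces.
Then $K_n(m_n)$ is an L-space for all $n\ge N$ if $m_N>0$, and for all $n\le N$ if $m_N<0$.
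\end{lemma}

\noindent
\textit{Proof of Lemma~\ref{ray}.}
Since $M$ is an L-space, $w\ne0$; thus $\lambda$ is positive and $e(\lambda)=0$.
Let $\varepsilon=\pm1$ be the sign of $m_N$.
The classes $\beta_j=\varepsilon\mu_N+j\lambda=\varepsilon\mu_{N+\varepsilon j}$ $(j\ge0)$ are positive, and $e(\beta_0)=0$.
Lemma~\ref{convexity} gives $e(\beta_{j+1})\le e(\beta_j)+e(\lambda)=e(\beta_j)$.
Hence $e(\beta_j)=0$ for all $j\ge0$.
\hspace*{\fill} $\square$(Lemma~\ref{ray})

\medskip

The cases $k\ge2$ provide an integer $N$ from which to start.

\begin{lemma}
\label{start}
Suppose that $M$ is an L-space, and that $X(\varphi)$ is an L-space for some primitive class $\varphi\ne\pm\lambda$.
Then $K_N(m_N)$ is an L-space for some integer $N$.
\end{lemma}

\noindent
\textit{Proof of Lemma~\ref{start}.}
As above $\lambda$ is positive, and we choose the sign of $\varphi$ to make it positive too.
We join $\lambda$ to $\varphi$ by the Hirzebruch--Jung algorithm (cf.\ \cite[Section~2.6]{Fu}).

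Extend $v_0=\lambda$ to a basis $v_0,v_1$.
After changing the sign of $v_1$ if necessary and adding a multiple of $v_0$ to it, we have the following for $i=1$:
\begin{equation}
\label{chain}
v_{i-1},v_i \text{ is a basis},\qquad \varphi=a_{i-1}v_i-a_iv_{i-1},\qquad a_{i-1}>a_i\ge0.
\end{equation}
If \eqref{chain} holds for $i$ and $a_i>0$, put
\[
k_i=\lceil a_{i-1}/a_i\rceil\ge2,\qquad v_{i+1}=k_iv_i-v_{i-1},\qquad a_{i+1}=k_ia_i-a_{i-1}.
\]
Then \eqref{chain} holds for $i+1$.
The integers $a_i$ decrease, so $a_s=0$ for some $s\ge1$, and $v_s=\varphi$ because $\varphi$ is primitive.
Since $a_{i-1}\delta(v_i)=\delta(\varphi)+a_i\delta(v_{i-1})$, every $v_i$ is positive by induction.

Now Lemma~\ref{convexity} gives
\[
2e(v_i)\le k_i\,e(v_i)\le e(v_{i-1})+e(v_{i+1})\qquad(0<i<s).
\]
Thus $e(v_0),\dots,e(v_s)$ is a non-negative convex sequence.
Its first and last terms are zero, so all its terms are zero.
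In particular $X(v_1)$ is an L-space.
As $\lambda,v_1$ is a basis, $v_1=\pm\mu_N$ for some $N$.
\hspace*{\fill} $\square$(Lemma~\ref{start})

\begin{remark}
As a statement, Lemma~\ref{start} is contained in \cite{RR}.
It can also be deduced from Nahm's rational surgery triangles \cite{Nahm}, and the convexity of $h$ can be seen in the immersed curves of Hanselman, Rasmussen and Watson \cite{HRW}.
The point of the argument above is that the integer surgery triangle is enough.
\end{remark}

\bigskip

\section{Twisting along seiferters I -- small Seifert fibered surgeries}
\label{twisting I}

\noindent
\textit{Proof of Theorem~\ref{main}.}
The implication $(2)\Rightarrow(3)$ is trivial.

\medskip

We prove $(1)\Rightarrow(2)$.
Infinitely many slopes on $\partial X$ meet a regular fiber exactly once.
Filling along such a slope adds no exceptional fiber, so the result is a union of two solid tori.
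Since $\delta(\lambda)=w^2\ne0$, the form $\delta$ vanishes on at most one slope.
Hence one of these slopes $\varphi$ satisfies $\varphi\ne\pm\lambda$ and $\delta(\varphi)\ne0$.
Then $X(\varphi)$ is $S^3$ or a lens space other than $S^2\times S^1$, so it is an L-space.
Lemmas~\ref{start} and \ref{ray} now give $(2)$.

\medskip

We prove $(3)\Rightarrow(1)$.
Fix $N$ such that $K_N(m_N)$ is an L-space.
Let $K_n(m_n)$ be an L-space with $n\ne N$, and put $k=|n-N|$.
Since $\mu_n-\mu_N=\pm k\lambda$, Theorem~\ref{triangle} with $\beta=\lambda$ gives
\begin{equation}
\label{growth}
\dim\HF(M;R_k)\le|m_N|+|m_n|\le 2|m_N|+kw^2.
\end{equation}
By $(3)$, this holds for arbitrarily large $k$.

\medskip

\noindent
\textbf{Case 1}.\ $w\ne0$.

Here $|H_1(M)|=w^2$, and the left side of \eqref{growth} is $k\,h(\lambda)$ by \eqref{untwisted}.
Dividing by $k$ and letting $k\to\infty$, we obtain $h(\lambda)\le w^2$.
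Thus $M$ is an L-space.

\medskip

\noindent
\textbf{Case 2}.\ $w=0$.

We show that this case does not occur.
The right side of \eqref{growth} is now constant, so it suffices to prove that $\dim\HF(M;R_k)\ge k$ for all $k$.

We have $m=m_N\ne0$.
By \eqref{homology}, $H_1(X)\cong\Z\oplus\Z/m\Z$, where $\mu$ generates the first summand and $\lambda$ is zero.
Being a Seifert fiber space over the disk, $X$ fibers over the circle with a connected fiber $F$ (see \cite[Chapter~VI]{Ja}).
The induced map $H_1(X)\to\Z$ is onto, so it sends $\mu$ to $\pm1$ and $\lambda$ to $0$.
Hence $\partial F$ is a single curve of slope $\lambda$.

The manifold $X$ is obtained from the solid torus $V=S^3-\mathrm{int}N(c)$ by $m$--surgery on $K$.
The knot $K$ has winding number zero in $V$, and it lies in no $3$--ball in $V$ because $c$ bounds no disk in $S^3-K$.
By Theorem~\ref{Gabai}, $X$ is not a solid torus.
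So $F$ has positive genus, and $\mathrm{HF}^+(M;\Lambda)\ne0$ by Theorem~\ref{fibered}.

Every element of $\mathrm{HF}^+(M;\Lambda)$ is killed by a power of $U$, and $\HF(M;\Lambda)$ maps onto the kernel of $U$.
Thus $\HF(M;\Lambda)\ne0$.
Put $H=\HF(M;R)$.
The field $\Lambda\supset R$ is flat over $R$, so $H\otimes_R\Lambda\cong\HF(M;\Lambda)\ne0$.
As $H$ is finitely generated over the principal ideal domain $R$, it has a summand $R$.
By the universal coefficient theorem $H\otimes_RR_k$ injects into $\HF(M;R_k)$, and hence $\dim\HF(M;R_k)\ge\dim R_k=k$.
This contradicts \eqref{growth} for large $k$.
\hspace*{\fill} $\square$(Theorem~\ref{main})

\begin{remark}
The appeal to Gabai's theorem in Case~2 follows \cite[Lemma~3.3]{Mo}.
The growth in $k$ of the twisted Floer homology of a surface bundle was used in the same triangle by Hedden and Mark \cite{HM}, to bound fractional Dehn twist coefficients.
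\end{remark}

\begin{remark}
When $w\ne0$, the Seifert fibration serves only to supply the slope $\varphi$.
So in that case the proof applies to every unknotted circle $c$ for which $X$ has an L-space filling along a slope other than $\lambda$, for instance whenever $K(m)$ is an L-space.
\end{remark}

\bigskip

\section{Twisting along seiferters II -- degenerate fibers}
\label{twisting II}

In this situation Lemma~\ref{ray} alone is sufficient.

\medskip

\noindent
\textit{Proof of Theorem~\ref{degenerate}.}
Let $p,q\ge2$ be the indices of the exceptional fibers of $X$.
Since $\mu$ is a regular fiber, $K(m)=X(\mu)$ is a connected sum of lens spaces of orders $p$ and $q$.
It is an L-space by the K\"unneth formula \cite[Proposition~6.1]{OS2}, and $p,q$ are coprime because $H_1(K(m))$ is cyclic.

Each of $\lambda$ and $\mu_{-1}$ meets the regular fiber $\mu$ once.
So each of $M$ and $K_{-1}(m_{-1})$ is a Seifert fiber space of the form $S^2(x/p,\,y/q)$ with $\gcd(x,p)=\gcd(y,q)=1$, which is a union of two solid tori.
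As in \cite[Claim~4.1]{Mo}, it is not $S^2\times S^1$: that would require $xq+yp=0$, and then $p$ would divide $q$.
Thus $M$ and $K_{-1}(m_{-1})$ are L-spaces.

Since $m>0$, Lemma~\ref{ray} with $N=0$ shows that $K_n(m_n)$ is an L-space for all $n\ge0$.
If $w^2>m$, then $m_{-1}<0$, and Lemma~\ref{ray} with $N=-1$ covers all $n\le-1$ as well.
\hspace*{\fill} $\square$(Theorem~\ref{degenerate})

\bigskip

\begin{thebibliography}{99}

\bibitem{AP}
Y. Ai and T. Peters;
The twisted Floer homology of torus bundles,
Algebr.\ Geom.\ Topol.\ \textbf{10} (2010), 679--695.

\bibitem{BM}
K. L. Baker and K. Motegi;
Twist families of L-space knots, their genera, and Seifert surgeries,
Comm.\ Anal.\ Geom.\ \textbf{27} (2019), 743--790. Numbering as in arXiv:1506.04455.

\bibitem{BT}
K. L. Baker and M. Teragaito;
On asymmetric hyperbolic L-space knots of braid index four,
arXiv:2510.07618.

\bibitem{DMM}
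A. Deruelle, K. Miyazaki and K. Motegi;
Networking Seifert surgeries on knots,
Mem.\ Amer.\ Math.\ Soc.\ \textbf{217} (2012), no.\ 1021.

\bibitem{EHN}
D. Eisenbud, U. Hirsch and W. Neumann;
Transverse foliations of Seifert bundles and self-homeomorphism of the circle,
Comment.\ Math.\ Helv.\ \textbf{56} (1981), 638--660.

\bibitem{Fu}
W. Fulton;
Introduction to toric varieties,
Ann.\ of Math.\ Studies 131, Princeton Univ.\ Press, 1993.

\bibitem{Ga}
D. Gabai;
Surgery on knots in solid tori,
Topology \textbf{28} (1989), 1--6.

\bibitem{HRW}
J. Hanselman, J. Rasmussen and L. Watson;
Bordered Floer homology for manifolds with torus boundary via immersed curves,
J.\ Amer.\ Math.\ Soc.\ \textbf{37} (2024), 391--498.

\bibitem{HM}
M. Hedden and T. E. Mark;
Floer homology and fractional Dehn twists,
Adv.\ Math.\ \textbf{324} (2018), 1--39. Numbering as in arXiv:1501.01284.

\bibitem{Ja}
W. Jaco;
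Lectures on three-manifold topology,
CBMS Regional Conference Series in Math.\ 43, Amer.\ Math.\ Soc., 1980.

\bibitem{JN}
M. Jankins and W. Neumann;
Rotation numbers of products of circle homeomorphisms,
Math.\ Ann.\ \textbf{271} (1985), 381--400.

\bibitem{LS}
P. Lisca and A. Stipsicz;
Ozsv\'ath--Szab\'o invariants and tight contact $3$--manifolds, III,
J.\ Symplectic Geom.\ \textbf{5} (2007), 357--384.

\bibitem{Mo}
K. Motegi;
L-space surgery and twisting operation,
Algebr.\ Geom.\ Topol.\ \textbf{16} (2016), 1727--1772. Numbering as in arXiv:1405.6487.

\bibitem{Nahm}
G. Nahm;
Rational surgery exact triangles in Heegaard Floer homology,
arXiv:2601.06654.

\bibitem{Na}
R. Naimi;
Foliations transverse to fibers of Seifert manifolds,
Comment.\ Math.\ Helv.\ \textbf{69} (1994), 155--162.

\bibitem{OS2}
P. Ozsv\'ath and Z. Szab\'o;
Holomorphic disks and three-manifold invariants: properties and applications,
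Ann.\ of Math.\ \textbf{159} (2004), 1159--1245.

\bibitem{OSsymp}
P. Ozsv\'ath and Z. Szab\'o;
Holomorphic triangle invariants and symplectic four-manifolds,
Duke Math.\ J.\ \textbf{121} (2004), 1--34.

\bibitem{OSgenus}
P. Ozsv\'ath and Z. Szab\'o;
Holomorphic disks and genus bounds,
Geom.\ Topol.\ \textbf{8} (2004), 311--334.

\bibitem{OS3}
P. Ozsv\'ath and Z. Szab\'o;
On knot Floer homology and lens space surgeries,
Topology \textbf{44} (2005), 1281--1300.

\bibitem{OS4}
P. Ozsv\'ath and Z. Szab\'o;
Knot Floer homology and rational surgeries,
Algebr.\ Geom.\ Topol.\ \textbf{11} (2011), 1--68. Numbering as in arXiv:math/0504404.

\bibitem{RR}
J. Rasmussen and S. D. Rasmussen;
Floer simple manifolds and L-space intervals,
Adv.\ Math.\ \textbf{322} (2017), 738--805. Numbering as in arXiv:1508.05900.

\end{thebibliography}
\end{document}
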